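\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\title[Convex limit sets of Riemann sums]{Banach spaces with convex limit sets of Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nonSN}{\operatorname{non}(\mathcal{SN})}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

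\begin{document}

\begin{abstract}
The \textit{limit set} $I(f)$ of a bounded function $f:[0,1]\to X$ consists of all norm limits of its Riemann sums as the mesh tends to zero. We prove that $I(f)$ is convex for every such $f$ if and only if $X^{*}$ does not contain $\ell_{1}$. If $X^{*}$ does contain $\ell_{1}$, then every compact star-shaped subset of $X$ is a limit set. For $X=c_{0}$ this answers a question of M.~I.~Kadets and V.~M.~Kadets. We also show that limit sets in weakly compactly generated spaces are non-empty and star-shaped, and we determine the cardinals $\kappa$ for which $\ell_{2}(\kappa)$ has the weak Lebesgue property.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{Sec1}

Let $X$ be a real Banach space and let $f:[0,1]\to X$ be bounded. The \emph{limit set} $I(f)$ is the set of all norm limits of sequences of Riemann sums of $f$ whose mesh tends to zero. For $X=\R$, two classical facts describe the behavior of these sums. They converge exactly when $f$ is continuous almost everywhere, and in any case their limits fill the interval between the lower and upper integrals of $f$. Neither fact carries over to all Banach spaces. The spaces in which the first one holds are said to have the \emph{Lebesgue property}. They were characterized by Pizzotti \cite{Pizzotti} and, independently, by Gaebler and Sar\i{} \cite{GS}, whose criterion is a lower $\ell_{1}$-type estimate along Haar systems of partitions. In this paper we characterize the spaces in which the second one holds.

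The problem goes back to Hartman \cite{Hartman}, who proved in 1947 that $I(f)$ is convex when $X$ is finite-dimensional. Halperin and Miller \cite{HM} extended this to Hilbert spaces. Subsequent work of Ellis \cite{Ellis}, Nakamura and Amemiya \cite{NA}, and Kadets and Kadets \cite{KK84} led to the picture presented in the Appendix of \cite{KK}: limit sets are convex in $B$-convex spaces (those of non-trivial type), and they need not be convex in $\ell_{1}$. As far as we know, there has been no progress on the spaces in between. In particular, Kadets and Kadets asked whether limit sets in $c_{0}$ are convex, and the question is repeated as Problem 3.3 in the survey of Rodr\'iguez \cite{Rod}.

We prove (Theorem \ref{main}) that \emph{$I(f)$ is convex for every bounded $f:[0,1]\to X$ if and only if $X^{*}$ does not contain $\ell_{1}$.} In that case the limit set is determined by the upper Darboux integrals of scalar functions:
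\begin{equation}\label{formula}
I(f)=\left\{x\in X \;\middle|\; x^{*}(x)\leq\overline{\int_{0}^{1}}x^{*}(f(t))\,dt \text{ for every } x^{*}\in X^{*}\right\}.
\end{equation}
This applies to all reflexive spaces, so the convexity of limit sets is not governed by the local structure of $X$. In the opposite case convexity fails badly: \emph{if $X^{*}$ contains $\ell_{1}$, then every compact star-shaped subset of $X$ is a limit set} (Proposition \ref{star}). The question of Kadets and Kadets therefore has a negative answer.

In a $B$-convex space one proves convexity by cutting $[0,1]$ into many equal intervals and choosing at random, on each of them, between two given tagged partitions. In general the resulting averages with equal weights need not be small. This is the phenomenon behind the Lebesgue property of Tsirelson's space. We cut $[0,1]$ instead into pieces of very different sizes. The basic tool is a form of Mazur's theorem for weakly null families on the dyadic tree, in which the coefficients are prescribed and only the nodes may be chosen (Proposition \ref{mazur}). We apply it to independent random vectors in $L_{2}(X)$, which are weakly null by a theorem of Pisier when $X$ does not contain $\ell_{1}$. The absence of $\ell_{1}$ from $X^{*}$ is needed at one further point, to split sets into halves that carry almost the same integral.

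The main theorem also bears on the existence of limits. It is known that $I(f)$ is non-empty if $X$ is superreflexive, and that it is non-empty and star-shaped if $X$ is separable (see \cite[Appendix]{KK} and \cite[Section 3.1]{Rod}). We show that \emph{$I(f)$ is non-empty and star-shaped whenever $X$ is a subspace of a weakly compactly generated space} (Theorem \ref{wcg}). In these spaces we thus obtain a complete description of the compact limit sets.

The survey \cite{Rod} lists three problems on Riemann integration. Two of them are the characterization of the Lebesgue property and the question on $c_{0}$. The remaining one, Problem 3.2, asks for which cardinals $\kappa$ the space $\ell_{2}(\kappa)$ has the weak Lebesgue property. In Section \ref{Sec5} we complete the partial answer of Mart\'inez-Cervantes \cite{MC} by showing that \emph{this happens if and only if every set of reals of cardinality $\kappa$ has strong measure zero.}

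%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background Material}\label{Sec2}

We write $B_{X}$ for the closed unit ball of $X$, $\co$ for the convex hull, and $\lambda$ for Lebesgue measure. Subspaces are closed, and ``contains'' means ``contains an isomorphic copy of''. A set $W\subset X$ is \emph{star-shaped} if there is $c\in W$ such that the segment $[c,x]$ lies in $W$ for every $x\in W$.

\subsection{Riemann sums and their limits}
Call $A\subset[0,1]$ \emph{elementary} if it is a finite union of non-degenerate closed intervals. A \emph{tagged partition} of $A$ is a finite family $P=(\Delta_{i},t_{i})_{i}$, where the $\Delta_{i}$ are non-overlapping non-degenerate closed intervals with union $A$ and $t_{i}\in\Delta_{i}$. Its mesh is $\pi(P)=\max_{i}\lambda(\Delta_{i})$. For a bounded $f:[0,1]\to X$ put
\[
f_{P}=\sum_{i}f(t_{i})\one_{\Delta_{i}}\qquad\text{and}\qquad S_{f}(P)=\int_{A}f_{P}=\sum_{i}\lambda(\Delta_{i})f(t_{i}).
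\]
Throughout, $M=\sup_{t}\|f(t)\|$.

\begin{definition}
Let $\cS_{\delta}(f,A)$ be the set of all $S_{f}(P)$, where $P$ is a tagged partition of $A$ with $\pi(P)<\delta$. Define
\[
I(f,A)=\bigcap_{\delta>0}\overline{\cS_{\delta}(f,A)}\qquad\text{and}\qquad C(f,A)=\bigcap_{\delta>0}\overline{\co}\,\cS_{\delta}(f,A).
\]
We omit $A$ from the notation when $A=[0,1]$.
\end{definition}

\noindent Thus $I(f)$ is a closed subset of the convex set $C(f)$. By Darboux's theorem, $\sup x^{*}(\cS_{\delta}(f))$ decreases to the upper integral of $x^{*}\circ f$ as $\delta\to0$. The Hahn--Banach theorem then shows that $C(f)$ is the right-hand side of \eqref{formula}.

\begin{lemma}\label{restrict}
Let $A$ be an elementary set with $r$ components and let $P$ be a tagged partition of $[0,1]$ with $\pi(P)<\delta$. Then
\[
\dist\left(\int_{A}f_{P},\ \cS_{\delta}(f,A)\right)\leq 4rM\pi(P).
\]
\end{lemma}
\begin{proof}
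Intersect the intervals of $P$ with the components of $A$ and discard the degenerate intersections. At most $2r$ of the resulting intervals have lost their tags. Tagging these arbitrarily changes the sum by at most $2M\pi(P)$ for each of them.
\end{proof}

\subsection{Spaces that do not contain $\ell_{1}$}
By Rosenthal's theorem \cite{Ros}, every bounded sequence in a space that does not contain $\ell_{1}$ has a weakly Cauchy subsequence. We also need the following theorem of Pisier \cite{Pisier} (see also Bourgain \cite{Bou}).

\begin{theorem}\label{pisier}
If $X$ does not contain $\ell_{1}$ and $\Omega$ is a probability space, then the Bochner space $L_{2}(\Omega;X)$ does not contain $\ell_{1}$.
\end{theorem}

The facts in the next lemma are well known. The last one is due to Johnson and Rosenthal \cite{JR}.

\begin{lemma}\label{ell1}
Let $X$ be a Banach space.
\begin{enumerate}
\item If $X^{*}$ does not contain $\ell_{1}$, then neither does $X$.
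\item If $X^{*}$ does not contain $\ell_{1}$ and $U:X^{*}\to L_{\infty}[0,1]$ is a bounded operator, then $U(B_{X^{*}})$ is relatively norm compact in $L_{1}[0,1]$.
\item If $X^{*}$ contains $\ell_{1}$, then every separable subset of $X$ lies in a subspace that has $c_{0}$ as a quotient.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $X$ contains $\ell_{1}$, then $X^{*}$ maps onto $\ell_{\infty}$. A bounded lifting of an $\ell_{1}$-basis in $\ell_{\infty}$ is an $\ell_{1}$-basis in $X^{*}$.

(2) Every sequence in $U(B_{X^{*}})$ has a subsequence that is weakly Cauchy in $L_{\infty}[0,1]$. Representing $L_{\infty}[0,1]$ as a $C(K)$ space and using dominated convergence, we see that this subsequence is Cauchy in the $L_{1}$-norm.

(3) Let $(x_{j}^{*})$ be an $\ell_{1}$-basis in $X^{*}$. Choose a separable subspace $Y$ that contains the given set and norms the span of $(x_{j}^{*})$. After passing to a subsequence, the restrictions $x_{j}^{*}|_{Y}$ are weak$^{*}$ convergent. Then $Qy=\big((x_{2j}^{*}-x_{2j-1}^{*})(y)\big)_{j}$ defines an operator $Q:Y\to c_{0}$. Its adjoint is bounded below, so $Q$ is onto.
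\end{proof}

\subsection{Cuts of the dyadic tree}
Let $\cD=\bigcup_{n\geq0}\{0,1\}^{n}$ and let $|\tau|$ denote the length of $\tau\in\cD$. For a finite set $G\subset\cD$ put $w(G)=\sum_{\tau\in G}2^{-|\tau|}$.

\begin{definition}
A \emph{cut} of $\sigma\in\cD$ is a finite set $\cA$ of nodes that extend or equal $\sigma$, such that every infinite branch through $\sigma$ meets $\cA$ exactly once. A cut of the root is simply called a cut.
\end{definition}

\noindent Cuts correspond to partitions of $[0,1]$ into dyadic intervals of possibly different lengths, and $w(\cA)=2^{-|\sigma|}$ for every cut $\cA$ of $\sigma$. The induction in the next proof is modeled on the repeated averages of Alspach and Argyros \cite{AA} and of Argyros, Mercourakis and Tsarpalias \cite{AMT}.

\begin{lemma}\label{cut}
Let $\cG$ be a family of finite subsets of $\cD$ that is compact in $\{0,1\}^{\cD}$. For every $\sigma\in\cD$ and $\eta>0$ there is a cut $\cA$ of $\sigma$ such that $w(\cA\cap G)\leq\eta$ for all $G\in\cG$.
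\end{lemma}
\begin{proof}
Since $\cG$ is countable and compact, one of its Cantor--Bendixson derivatives is empty. We argue by induction on the first ordinal at which this happens, for all $\sigma$ and $\eta$ simultaneously. There is nothing to prove if $\cG=\emptyset$. Otherwise there is an ordinal $\alpha$ such that $\cG^{(\alpha)}$ is finite and non-empty. Choose $m\geq|\sigma|$ such that $2^{-m}\leq\eta/2$ and such that $m>|\tau|$ whenever $\tau$ belongs to a member of $\cG^{(\alpha)}$. Let $\sigma_{1},\ldots,\sigma_{L}$ be the nodes of length $m$ that extend $\sigma$.

We choose cuts $\cA_{l}$ of $\sigma_{l}$ one after another. Once $\cA_{1},\ldots,\cA_{l-1}$ are chosen, let
\[
\cG_{l}=\{G\in\cG \mid G\cap(\cA_{1}\cup\cdots\cup\cA_{l-1})\neq\emptyset\}.
\]
This is a closed subset of $\cG$, and it is disjoint from $\cG^{(\alpha)}$ by the choice of $m$. Hence $\cG_{l}^{(\alpha)}=\emptyset$. The inductive hypothesis gives a cut $\cA_{l}$ of $\sigma_{l}$ with $w(\cA_{l}\cap G)\leq\eta/(2L)$ for all $G\in\cG_{l}$.

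The set $\cA=\cA_{1}\cup\cdots\cup\cA_{L}$ is a cut of $\sigma$. Let $G\in\cG$. The first $\cA_{l}$ that meets $G$ contributes at most $2^{-m}$ to $w(\cA\cap G)$, and each later one contributes at most $\eta/(2L)$. Thus $w(\cA\cap G)\leq\eta$.
\end{proof}

\begin{proposition}\label{mazur}
Let $(y_{\tau})_{\tau\in\cD}$ be a family in a Banach space $E$ that is weakly null with respect to an enumeration of $\cD$. For every $\ep>0$ there is a cut $\cA$ such that
\[
\left\Vert\sum_{\tau\in\cA}2^{-|\tau|}y_{\tau}\right\Vert\leq\ep.
\]
\end{proposition}
\begin{proof}
We may assume that $\|y_{\tau}\|\leq1$. Let $\cG$ consist of all $G\subset\cD$ for which there is $y^{*}\in B_{E^{*}}$ with $|y^{*}(y_{\tau})|\geq\ep/2$ for all $\tau\in G$. Every member of $\cG$ is finite. By the weak$^{*}$ compactness of $B_{E^{*}}$, a set belongs to $\cG$ if and only if all of its finite subsets do, so $\cG$ is compact. Let $\cA$ be the cut given by Lemma \ref{cut} for $\eta=\ep/2$. If $y^{*}\in B_{E^{*}}$ and $G=\{\tau\mid|y^{*}(y_{\tau})|\geq\ep/2\}$, then
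\[
\sum_{\tau\in\cA}2^{-|\tau|}|y^{*}(y_{\tau})|\leq w(\cA\cap G)+\frac{\ep}{2}w(\cA)\leq\ep.\qedhere
\]
\end{proof}

\noindent Cuts of constant height do not suffice. If the basis of Tsirelson's space is indexed by $\cD$ level by level, then the average over each level has norm at least $1/2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Characterization of Banach spaces with convex limit sets}\label{Sec3}

Our main result is the following.

\begin{theorem}\label{main}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item $I(f)$ is convex for every bounded $f:[0,1]\to X$.
\item $I(f)=C(f)$ for every bounded $f:[0,1]\to X$.
\item $X^{*}$ does not contain $\ell_{1}$.
\end{enumerate}
\end{theorem}

\noindent It is clear that (2) implies (1). We prove that (3) implies (2) in Section \ref{positive}, and that (1) implies (3) in Section \ref{negative}.

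\subsection{Spaces whose dual does not contain $\ell_{1}$}\label{positive}
We first show that convex combinations can be replaced by selections along a suitable cut.

\begin{proposition}\label{select}
Assume that $X$ does not contain $\ell_{1}$. Let $(V_{\tau})_{\tau\in\cD}$ be uniformly bounded subsets of $X$ and let $v_{\tau}\in\co V_{\tau}$. For every $\ep>0$ there are a cut $\cA$ and vectors $x_{\tau}\in V_{\tau}$, $\tau\in\cA$, such that
\[
\left\Vert\sum_{\tau\in\cA}2^{-|\tau|}(x_{\tau}-v_{\tau})\right\Vert\leq\ep.
\]
\end{proposition}
\begin{proof}
Choose independent random vectors $(\xi_{\tau})_{\tau\in\cD}$ on a probability space $\Omega$ such that $\xi_{\tau}$ takes finitely many values, all in $V_{\tau}$, and has mean $v_{\tau}$. Put $y_{\tau}=\xi_{\tau}-v_{\tau}$. This is a bounded family in $E=L_{2}(\Omega;X)$, and we claim that it is weakly null.

If not, there are $\phi\in B_{E^{*}}$, $c>0$ and an infinite set $H\subset\cD$ with $\phi(y_{\tau})\geq c$ for all $\tau\in H$. Conditional expectations are contractions on $E$ and the $y_{\tau}$ are independent with mean zero. Hence deleting terms from a finite sum $\sum a_{\tau}y_{\tau}$ does not increase its norm. For finitely supported scalars $(a_{\tau})_{\tau\in H}$ we get
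\[
\left\Vert\sum a_{\tau}y_{\tau}\right\Vert\geq\max\left\{\left\Vert\sum a_{\tau}^{+}y_{\tau}\right\Vert,\left\Vert\sum a_{\tau}^{-}y_{\tau}\right\Vert\right\}\geq\frac{c}{2}\sum|a_{\tau}|.
\]
Thus $E$ contains $\ell_{1}$, contrary to Theorem \ref{pisier}.

Proposition \ref{mazur} now gives a cut $\cA$ with $\|\sum_{\tau\in\cA}2^{-|\tau|}y_{\tau}\|_{E}\leq\ep$. At some $\omega\in\Omega$ this sum has norm at most $\ep$ in $X$, and we take $x_{\tau}=\xi_{\tau}(\omega)$.
\end{proof}

The cut is not known in advance, so we must arrange that every cut leads to approximately the same vector. This is done by a halving argument of the kind used in infinite-dimensional versions of Lyapunov's theorem (cf.\ \cite{Uhl}).

\begin{proof}[Proof of $(3)\Rightarrow(2)$ in Theorem \ref{main}]
Let $z\in C(f)$ and let $\ep,\delta>0$. We will find an element of $\cS_{\delta}(f)$ within $2\ep$ of $z$.

For each $n$ choose a convex combination $g_{n}$ of step functions $f_{P}$, where the $P$ are tagged partitions of $[0,1]$ with $\pi(P)<1/n$, such that $\|\int_{0}^{1}g_{n}-z\|<1/n$. Fix a free ultrafilter $\mathcal{U}$ on $\N$ and define a bounded operator $U:X^{*}\to L_{\infty}[0,1]$ by
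\[
Ux^{*}=\text{weak}^{*}\text{-}\lim_{n\to\mathcal{U}}x^{*}\circ(g_{n}-z).
\]
For a measurable set $A$ put
\[
N(A)=\sup_{x^{*}\in B_{X^{*}}}\left|\int_{A}Ux^{*}\right|.
\]
Note that $N([0,1])=0$.

We construct sets $(A_{\tau})_{\tau\in\cD}$, each a finite union of closed dyadic intervals, such that $A_{\emptyset}=[0,1]$, each $A_{\tau}$ is the non-overlapping union of $A_{\tau0}$ and $A_{\tau1}$, and
\begin{equation}\label{tree}
\lambda(A_{\tau})=2^{-|\tau|},\qquad N(A_{\tau})<\ep2^{-|\tau|}.
\end{equation}
Suppose that $A_{\tau}$ has been chosen. For all large $k$ it is a union of dyadic intervals of length $2^{1-k}$. Let $A^{+}$ and $A^{-}$ be the unions of their left and right halves, respectively. Then $\one_{A^{\pm}}=\frac{1}{2}(1\pm r_{k})\one_{A_{\tau}}$ almost everywhere, where $r_{k}$ is the $k^{\text{th}}$ Rademacher function. Therefore
\[
N(A^{\pm})\leq\frac{1}{2}N(A_{\tau})+\frac{1}{2}\sup_{x^{*}\in B_{X^{*}}}\left|\int_{A_{\tau}}r_{k}\,Ux^{*}\right|.
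\]
The last supremum tends to zero as $k\to\infty$, because $(r_{k})$ is weak$^{*}$ null and $U(B_{X^{*}})$ is relatively compact in $L_{1}[0,1]$ by Lemma \ref{ell1}(2). So for large $k$ the sets $A_{\tau0}=A^{+}$ and $A_{\tau1}=A^{-}$ satisfy \eqref{tree}.

Let $V_{\tau}=2^{|\tau|}\cS_{\delta}(f,A_{\tau})$, which is a subset of $MB_{X}$. By Lemma \ref{restrict}, the distance from $2^{|\tau|}\int_{A_{\tau}}g_{n}$ to $\co V_{\tau}$ tends to zero as $n\to\infty$. Hence, for every $x^{*}\in B_{X^{*}}$,
\[
x^{*}(z)=\lim_{n\to\mathcal{U}}x^{*}\left(2^{|\tau|}\int_{A_{\tau}}g_{n}\right)-2^{|\tau|}\int_{A_{\tau}}Ux^{*}\leq\sup x^{*}(V_{\tau})+2^{|\tau|}N(A_{\tau}).
\]
By the Hahn--Banach theorem and \eqref{tree}, $\dist(z,\co V_{\tau})<\ep$. Choose $v_{\tau}\in\co V_{\tau}$ with $\|v_{\tau}-z\|<\ep$.

The space $X$ does not contain $\ell_{1}$ by Lemma \ref{ell1}(1). Let $\cA$ and $(x_{\tau})_{\tau\in\cA}$ be given by Proposition \ref{select}, and write $2^{-|\tau|}x_{\tau}=S_{f}(P_{\tau})$, where $P_{\tau}$ is a tagged partition of $A_{\tau}$ with $\pi(P_{\tau})<\delta$. Since $\cA$ is a cut, the sets $A_{\tau}$, $\tau\in\cA$, do not overlap and they cover $[0,1]$. The $P_{\tau}$ therefore combine to a tagged partition $P$ of $[0,1]$ with $\pi(P)<\delta$, and
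\[
\|S_{f}(P)-z\|\leq\left\Vert\sum_{\tau\in\cA}2^{-|\tau|}(x_{\tau}-v_{\tau})\right\Vert+\sum_{\tau\in\cA}2^{-|\tau|}\|v_{\tau}-z\|\leq2\ep.\qedhere
\]
\end{proof}

\subsection{Spaces whose dual contains $\ell_{1}$}\label{negative}
If $x$ and $y$ are linearly independent, then $[0,x]\cup[0,y]$ is compact and star-shaped but not convex. The next proposition therefore completes the proof of Theorem \ref{main}.

\begin{proposition}\label{star}
Assume that $X^{*}$ contains $\ell_{1}$. For every compact star-shaped set $W\subset X$ there is a bounded function $f:[0,1]\to X$ with $I(f)=W$.
\end{proposition}

As in the known example in $\ell_{1}$ \cite{KK84}, the function will have prescribed means on a sequence of finite grids, and Riemann sums that mix several grids will be prevented from converging. In $c_{0}$, errors made on different coordinates do not add up. We overcome this by letting each coordinate test all of the finer grids at once.

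\begin{proof}
Adding a constant to $f$ translates $I(f)$, so we may assume that $W$ is star-shaped about $0$. By Lemma \ref{ell1}(3) we may also assume that there is a bounded surjective operator $Q:X\to c_{0}$. Fix $K$ such that every $v\in c_{0}$ has a preimage of norm at most $K\|v\|$. Fix also a sequence $(a_{m})$ in $W$ that has every point of $W$ as a cluster point.

Put $N_{m}=2^{m^{2}}$ and $\gamma_{n}=2(N_{1}+\cdots+N_{n-1})/N_{n}$, so that $\gamma_{n}\to0$. Call the intervals $[\frac{i-1}{N_{m}},\frac{i}{N_{m}}]$, $1\leq i\leq N_{m}$, the \emph{$m$-cells}, and let $G_{m}$ be the set of their midpoints. The sets $G_{m}$ are pairwise disjoint. If $n\leq m$, then each $n$-cell contains exactly $N_{m}/N_{n}$ points of $G_{m}$, all of them in its interior.

Let $\mathcal{B}_{n}$ be the finite family of all unions of $n$-cells. We index the coordinates of $c_{0}$ by the pairs $(n,B)$ with $n\in\N$ and $B\in\mathcal{B}_{n}$. For $t\in G_{m}$ define $p(t)\in c_{0}$ by
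\[
p(t)(n,B)=\begin{cases}\one_{B}(t)-\lambda(B)&\text{if } n\leq m,\\ 0&\text{if } n>m.\end{cases}
\]
Then $\|p(t)\|\leq1$ and $\sum_{t\in G_{m}}p(t)=0$. Choose preimages of the vectors $p(t)$ of norm at most $K$ and subtract their average over $G_{m}$. This gives $u(t)\in X$ with
\[
Qu(t)=p(t),\qquad\|u(t)\|\leq2K,\qquad\sum_{t\in G_{m}}u(t)=0.
\]
Define the bounded function
\[
f(t)=\begin{cases}a_{m}+u(t)&\text{if } t\in G_{m},\\ 0&\text{if } t\notin\bigcup_{m}G_{m}.\end{cases}
\]
The Riemann sum over the $m$-cells, tagged at their midpoints, is $a_{m}$. Hence $W\subset I(f)$.

For the reverse inclusion, let $P=(\Delta_{i},t_{i})_{i}$ be a tagged partition of $[0,1]$ and let $\mu$ be the probability measure that places the mass $\lambda(\Delta_{i})$ at $t_{i}$ for each $i$. Put
\[
w_{m}=\mu(G_{m}),\qquad\alpha_{n}=\sum_{m<n}w_{m},\qquad\beta_{n}=\sum_{m\geq n}w_{m}.
\]
Let $\nu_{n}$ be the restriction of $\mu$ to $\bigcup_{m\geq n}G_{m}$ and let
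\[
d_{n}=\max_{B\in\mathcal{B}_{n}}|\nu_{n}(B)-\beta_{n}\lambda(B)|.
\]
By the definition of $p$,
\begin{equation}\label{coordinate}
Q\left(S_{f}(P)-\sum_{m}w_{m}a_{m}\right)(n,B)=\nu_{n}(B)-\beta_{n}\lambda(B).
\end{equation}

\vspace{0.2cm}
\noindent\textbf{Claim 1:} $\alpha_{n}\beta_{n}\leq d_{n}+\gamma_{n}$ for every $n$.
\vspace{0.2cm}

\noindent Let $E$ be the union of the intervals of $P$ whose tags lie in $\bigcup_{m<n}G_{m}$. Then $\lambda(E)=\alpha_{n}$ and $E$ has at most $N_{1}+\cdots+N_{n-1}$ components. If $B$ is the union of the $n$-cells that are contained in $E$, it follows that $\lambda(B)\geq\alpha_{n}-\gamma_{n}$. No tag $t_{i}\in G_{m}$ with $m\geq n$ lies in $B$. Otherwise it would be interior to an $n$-cell contained in $E$, and $\Delta_{i}$ would overlap one of the intervals that form $E$. Thus $\nu_{n}(B)=0$, so that $\beta_{n}(\alpha_{n}-\gamma_{n})\leq d_{n}$. The claim follows because $\beta_{n}\leq1$.

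\vspace{0.2cm}
\noindent\textbf{Claim 2:} $\|S_{f}(P)-w_{m}a_{m}\|\leq M(\alpha_{m}+\beta_{m+1})+4K(d_{m}+\beta_{m+1})$ for every $m$.
\vspace{0.2cm}

\noindent For $t\in G_{m}$ put $c_{t}=\mu(\{t\})-w_{m}/N_{m}$, so that $\sum_{t}c_{t}=0$. Let $B$ be the union of the $m$-cells whose midpoints satisfy $c_{t}>0$. Then
\[
\frac{1}{2}\sum_{t\in G_{m}}|c_{t}|=\big(\nu_{m}(B)-\beta_{m}\lambda(B)\big)-\big(\nu_{m+1}(B)-\beta_{m+1}\lambda(B)\big)\leq d_{m}+\beta_{m+1}.
\]
The tags in $G_{m}$ contribute $w_{m}a_{m}+\sum_{t\in G_{m}}c_{t}u(t)$ to $S_{f}(P)$. The other tags contribute a vector of norm at most $M(\alpha_{m}+\beta_{m+1})$. This proves the claim.
\vspace{0.2cm}

Now let $x=\lim_{r}S_{f}(P_{r})$ with $\pi(P_{r})\to0$, and let $0<\ep<1$. The vectors $\sum_{m}w_{m}a_{m}$ lie in the relatively compact set $\co W$. Hence the elements of $c_{0}$ that appear in \eqref{coordinate} for $P=P_{1},P_{2},\ldots$ form a relatively compact set, and their coordinates tend to zero uniformly. So there is $n_{0}$ such that, for every partition $P_{r}$,
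\[
d_{n}+\gamma_{n}<\ep^{2}\qquad\text{for all } n\geq n_{0}.
\]
For all large $r$ the partition $P_{r}$ also satisfies $\alpha_{n_{0}}\leq\ep$, because $\bigcup_{m<n_{0}}G_{m}$ is finite and each point tags at most two intervals. Fix such an $r$.

If $\sum_{m}w_{m}\leq\ep$, then $S_{f}(P_{r})$ is within $M\ep$ of $0\in W$. Otherwise, let $m$ be the largest integer with $\alpha_{m}\leq\ep$. Then $m\geq n_{0}$ and $\alpha_{m+1}>\ep$, so Claim 1 gives $\beta_{m+1}<\ep$. By Claim 2, $S_{f}(P_{r})$ is within $(2M+8K)\ep$ of $w_{m}a_{m}$, which belongs to $W$. In both cases $\dist(S_{f}(P_{r}),W)\leq(2M+8K)\ep$. Letting $r\to\infty$ and then $\ep\to0$, we obtain $x\in W$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence and shape of limit sets}\label{Sec4}

In a reflexive space, $C(f)$ is a decreasing intersection of non-empty weakly compact sets, so $I(f)\neq\emptyset$ by Theorem \ref{main}. We now extend this to a class that also contains the separable spaces. Recall that $X$ is \emph{weakly compactly generated} (WCG) if some weakly compact subset of $X$ has dense span. We use the theorem of Davis, Figiel, Johnson and Pe{\l}czy\'nski \cite{DFJP}: every weakly compact subset of $X$ is contained in $T(B_{Z})$ for some reflexive space $Z$ and some bounded operator $T:Z\to X$.

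\begin{theorem}\label{wcg}
If $X$ is a subspace of a WCG space, then $I(f)$ is non-empty and star-shaped for every bounded $f:[0,1]\to X$.
\end{theorem}

\noindent The separable case is treated in \cite[Appendix]{KK}, and the last step below follows the known argument for that case. For sums over arbitrary measurable partitions, the existence of limits in WCG spaces was proved in \cite{KSSTZ}.

\begin{proof}
The limit set does not change when $X$ is enlarged, so we may assume that $X$ is generated by an absolutely convex weakly compact set $K$. In this proof $J$ denotes a non-degenerate closed subinterval of $[0,1]$.

\vspace{0.2cm}
\noindent\textbf{Step 1.} \emph{For every $\eta>0$ there are a closed set $H$ with $\lambda(H)\geq1-\eta$ and a strongly measurable $g:[0,1]\to MB_{X}$ such that, for all $J$ and $\delta$,}
\begin{equation}\label{local}
\dist\left(\int_{J}g,\ \cS_{\delta}(f,J)\right)\leq M\lambda(J\setminus H).
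\end{equation}

Outer measure is continuous along increasing unions. We can therefore choose sets $E_{1}\supset E_{2}\supset\cdots$ and integers $n_{j}$ with $\lambda^{*}(E_{j})>1-\eta$ and $f(E_{j})\subset n_{j}K+2^{-j}B_{X}$. Let $D_{j}$ be a finite $2^{-j}$-net of $E_{j}$ with $D_{j}\subset E_{j}$, and put $D=\bigcup_{j}D_{j}$ and $H=\overline{D}$. Then $H\supset\bigcap_{j}\overline{E_{j}}$, so $\lambda(H)\geq1-\eta$. For each $j$, all but finitely many points of $f(D)$ lie in $n_{j}K+2^{-j}B_{X}$. Hence $f(D)$ is relatively weakly compact by Grothendieck's criterion.

Choose a reflexive space $Z$, an operator $T:Z\to X$ and vectors $z_{t}\in B_{Z}$ with $Tz_{t}=f(t)$ for $t\in D$. Define $F:[0,1]\to Z\oplus\R$ by $F(t)=(z_{t},0)$ if $t\in D$ and $F(t)=(0,1)$ otherwise. Let $P_{n}$ be the partition of $[0,1]$ into $n$ equal intervals, each tagged at a point of $D$ whenever it meets $D$. A subsequence of $(F_{P_{n}})$ converges weakly in the reflexive space $L_{2}([0,1];Z\oplus\R)$ to some $(h,\chi)$. Put $g=Th$, so that $\|g\|\leq M$ almost everywhere. An interval that misses $D$ has interior disjoint from $H$, and therefore $\int_{J}\chi\leq\lambda(J\setminus H)$.

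By Lemma \ref{restrict}, $\int_{J}(h,\chi)$ is a weak limit of Riemann sums of $F$ over $J$ with mesh tending to zero. It thus belongs to $C(F,J)$, which equals $I(F,J)$ by Theorem \ref{main}. Finally, if $P$ is a tagged partition of $J$ and $S_{F}(P)=(z,\theta)$, then $\|S_{f}(P)-Tz\|\leq M\theta$. This gives \eqref{local}.

\vspace{0.2cm}
\noindent\textbf{Step 2.} \emph{There is a strongly measurable $g:[0,1]\to MB_{X}$ such that $\int_{J}g\in I(f,J)$ for all $J$.}
\vspace{0.2cm}

Let $H_{k}$ and $g_{k}$ be given by Step 1 for $\eta=1/k$. The disjoint sets $H_{k}'=H_{k}\setminus\bigcup_{i<k}H_{i}$ cover almost all of $[0,1]$, and we put $g=g_{k}$ on $H_{k}'$. By \eqref{local}, for all $J$, $\delta$ and $k$,
\[
\dist\left(\int_{J}g,\ \cS_{\delta}(f,J)\right)\leq3M\lambda(J\setminus H_{k}').
\]
Split $J$ into $n$ equal intervals $J_{1},\ldots,J_{n}$ and apply this estimate to each of them. The distance above is then at most $3M\sum_{i=1}^{n}\inf_{k}\lambda(J_{i}\setminus H_{k}')$. This tends to zero as $n\to\infty$, by the Lebesgue density theorem and dominated convergence.

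\vspace{0.2cm}
\noindent\textbf{Step 3.} \emph{The set $I(f)$ is star-shaped about $c=\int_{0}^{1}g$.}
\vspace{0.2cm}

By Step 2, $c\in I(f)$. Let $x=\lim_{n}S_{f}(P_{n})$ with $\pi(P_{n})\to0$, and let $0<\theta<1$. Contract each interval of $P_{n}$ toward its tag by the factor $\theta$. The contracted tagged intervals contribute $\theta S_{f}(P_{n})$. Let $R_{n}$ be the closure of the rest of $[0,1]$, which is an elementary set. For every $J$ we have $\lambda(R_{n}\cap J)\to(1-\theta)\lambda(J)$. Approximating $g$ in $L_{1}([0,1];X)$ by step functions, we get $\int_{R_{n}}g\to(1-\theta)c$. By Step 2, $R_{n}$ has a tagged partition of mesh less than $1/n$ whose Riemann sum is within $1/n$ of $\int_{R_{n}}g$. Together with the contracted intervals, these partitions show that $\theta x+(1-\theta)c\in I(f)$.
\end{proof}

\begin{corollary}\label{classification}
Let $X$ be a subspace of a WCG space, and let $W\subset X$ be closed, bounded and separable.
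\begin{enumerate}
\item If $X^{*}$ does not contain $\ell_{1}$, then $W$ is a limit set if and only if it is non-empty and convex.
\item If $X^{*}$ contains $\ell_{1}$ and $W$ is compact, then $W$ is a limit set if and only if it is star-shaped.
\end{enumerate}
\end{corollary}
\begin{proof}
In view of Theorems \ref{main} and \ref{wcg} and Proposition \ref{star}, it remains to recall why a non-empty convex $W$ is a limit set. Let $(a_{n})$ be dense in $W$, partition $[0,1]$ into dense sets $D_{n}$, and put $f=a_{n}$ on $D_{n}$. Every Riemann sum lies in $W$, and $a_{n}\in\cS_{\delta}(f)$ for all $n$ and $\delta$. Hence $I(f)=W$.
\end{proof}

\noindent{\bf Remarks.}

(1) Some hypothesis on $X$ is needed in Theorem \ref{wcg}. The classical example is the function $t\mapsto e_{t}$ with values in $\ell_{1}([0,1])$. Its Riemann sums have norm one and tend to zero coordinatewise, so its limit set is empty.

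(2) Let $X$ be reflexive. By weak compactness and Theorem \ref{main}, $x^{*}(I(f))$ is the interval between the lower and upper integrals of $x^{*}\circ f$. Thus $I(f)$ is a singleton if and only if $x^{*}\circ f$ is Riemann-integrable for every $x^{*}\in X^{*}$. For instance, let $f$ map the dyadic rationals bijectively onto the basis of Tsirelson's space and vanish elsewhere. This space has the Lebesgue property (see \cite{GS}), so $f$ is not Riemann-integrable. Nevertheless $I(f)=\{0\}$.

(3) The compactness of $W$ is used in Proposition \ref{star} to control the coordinates of the vectors $Qa_{m}$. We do not know which non-compact star-shaped subsets of $c_{0}$ are limit sets.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The weak Lebesgue property of $\ell_{2}(\kappa)$}\label{Sec5}

A Banach space $X$ has the \emph{weak Lebesgue property} if every Riemann-integrable function $f:[0,1]\to X$ is weakly continuous almost everywhere. A set $A\subset\R$ has \emph{strong measure zero} if, for every sequence $(\delta_{k})$ of positive numbers, $A$ is covered by a sequence of intervals of lengths $\delta_{k}$. Let $\nonSN$ be the least cardinality of a set of reals that does not have strong measure zero.

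Mart\'inez-Cervantes \cite{MC} showed that $\ell_{2}(\kappa)$ has the weak Lebesgue property when $\kappa$ is less than the covering number of the meager ideal, and fails it when $\kappa\geq\nonSN$. The second bound turns out to be the exact one.

\begin{theorem}\label{wlp}
If the density character of $X^{*}$ is less than $\nonSN$, then $X$ has the weak Lebesgue property. For $1<p<\infty$, the space $\ell_{p}(\kappa)$ has the weak Lebesgue property if and only if $\kappa<\nonSN$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be a norm dense subset of $B_{X^{*}}$ with $|\Gamma|<\nonSN$, and let $f:[0,1]\to X$ be Riemann-integrable. Since $f$ is bounded, it is weakly continuous at each point at which all the functions $x^{*}\circ f$, $x^{*}\in\Gamma$, are continuous. Fix $\ep>0$ and let $E(x^{*})$ be the compact set of points at which the oscillation of $x^{*}\circ f$ is at least $\ep$. It suffices to show that $\bigcup_{x^{*}\in\Gamma}E(x^{*})$ is null. We discard those $x^{*}$ for which $E(x^{*})$ is empty.

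Let $\gamma_{N}$ be the diameter of the set of Riemann sums of $f$ over the partition into $N$ equal intervals, so that $\gamma_{N}\to0$. For $x^{*}\in B_{X^{*}}$, the average of the oscillations of $x^{*}\circ f$ on these closed intervals is at most $\gamma_{N}$. Each point of $E(x^{*})$ lies in one of them on which the oscillation is at least $\ep/2$. Hence the $\frac{1}{N}$-neighborhood of $E(x^{*})$ has measure at most $6\gamma_{N}/\ep$. The point is that this bound does not depend on $x^{*}$.

Given $\eta>0$, choose integers $N_{k}$ with $6\gamma_{N_{k}}/\ep<\eta2^{-k}$. The non-empty compact subsets of $[0,1]$ form a compact metric space under the Hausdorff metric, and this space is the image of the Cantor set under a uniformly continuous map. Choose a preimage of $E(x^{*})$ for each $x^{*}\in\Gamma$. These preimages form a set of strong measure zero. By uniform continuity we can therefore write $\Gamma=\bigcup_{k}\Gamma_{k}$ in such a way that $E(x^{*})$ and $E(y^{*})$ have Hausdorff distance less than $1/N_{k}$ whenever $x^{*},y^{*}\in\Gamma_{k}$. Then $\bigcup_{x^{*}\in\Gamma_{k}}E(x^{*})$ lies in the $\frac{1}{N_{k}}$-neighborhood of any one of these sets, so its outer measure is less than $\eta2^{-k}$. Summing over $k$ and letting $\eta\to0$ proves the first statement.

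It follows that $\ell_{p}(\kappa)$ has the weak Lebesgue property for $\kappa<\nonSN$. The converse is the result of \cite{MC}, and we recall the short argument. Let $A\subset\R$ be a set of cardinality $\nonSN$ that does not have strong measure zero. By a theorem of Pawlikowski \cite{Paw}, there is a closed null set $F\subset\R$ such that $A+F$ is not null. After shrinking and translating $F$, we may assume that it is compact and that $E=(A+F)\cap[0,1]$ is not null. For $t\in E$ choose $a(t)\in A$ with $t\in a(t)+F$. Define $f:[0,1]\to\ell_{p}(A)$ by $f(t)=e_{a(t)}$ for $t\in E$ and $f(t)=0$ otherwise.

A Riemann sum of mesh less than $\delta$ has non-negative coordinates with sum at most one, and each coordinate is at most $\lambda(F+[-\delta,\delta])$. This bound tends to zero with $\delta$, so $f$ is Riemann-integrable. On the other hand, for $t\in E$ the function $e_{a(t)}^{*}\circ f$ equals one at $t$ and vanishes outside the null set $a(t)+F$. Thus $f$ is not weakly continuous at any point of $E$.
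\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AA} D.~E. Alspach and S.~A. Argyros, \emph{Complexity of weakly null sequences}, Dissertationes Math. \textbf{321} (1992).

\bibitem{AMT} S.~A. Argyros, S. Mercourakis and A. Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math. \textbf{107} (1998), 157--193.

\bibitem{Bou} J. Bourgain, \emph{An averaging result for $l^{1}$-sequences and applications to weakly conditionally compact sets in $L^{1}_{X}$}, Israel J. Math. \textbf{32} (1979), 289--298.

\bibitem{DFJP} W.~J. Davis, T. Figiel, W.~B. Johnson and A. Pe{\l}czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974), 311--327.

\bibitem{Ellis} H.~W. Ellis, \emph{On the limits of Riemann sums}, J. London Math. Soc. \textbf{34} (1959), 93--100.

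\bibitem{GS} H. Gaebler and B. Sar\i, \emph{Banach spaces with the Lebesgue property of Riemann integrability}, arXiv:2303.01434.

\bibitem{HM} I. Halperin and N. Miller, \emph{An inequality of Steinitz and the limits of Riemann sums}, Trans. Roy. Soc. Canada Sect. III \textbf{48} (1954), 27--29.

\bibitem{Hartman} P. Hartman, \emph{On the limits of Riemann approximating sums}, Quart. J. Math. Oxford \textbf{18} (1947), 124--127.

\bibitem{JR} W.~B. Johnson and H.~P. Rosenthal, \emph{On $w^{*}$-basic sequences and their applications to the study of Banach spaces}, Studia Math. \textbf{43} (1972), 77--92.

\bibitem{KK84} M.~I. Kadets and V.~M. Kadets, \emph{Conditions for the convexity of the limit set of Riemann sums of a vector-valued function}, Math. Notes \textbf{35} (1984), 85--88.

\bibitem{KK} M.~I. Kadets and V.~M. Kadets, \emph{Series in Banach Spaces: Conditional and Unconditional Convergence}, Birkh\"auser, Basel, 1997.

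\bibitem{KSSTZ} V. Kadets, B. Shumyatskiy, R. Shvidkoy, L. Tseytlin and K. Zheltukhin, \emph{Some remarks on vector-valued integration}, Mat. Fiz. Anal. Geom. \textbf{9} (2002), 48--65.

\bibitem{MC} G. Mart\'inez-Cervantes, \emph{Riemann integrability versus weak continuity}, J. Math. Anal. Appl. \textbf{438} (2016), 840--855.

\bibitem{NA} M. Nakamura and I. Amemiya, \emph{On the limits of Riemann sums of functions in Banach spaces}, J. Fac. Sci. Hokkaido Univ. Ser. I \textbf{19} (1966), 135--145.

\bibitem{Paw} J. Pawlikowski, \emph{A characterization of strong measure zero sets}, Israel J. Math. \textbf{93} (1996), 171--183.

\bibitem{Pisier} G. Pisier, \emph{Une propri\'et\'e de stabilit\'e de la classe des espaces ne contenant pas $l^{1}$}, C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978), 747--749.

\bibitem{Pizzotti} M. Pizzotti, PhD thesis (in Portuguese), 1989.

\bibitem{Rod} J. Rodr\'iguez, \emph{Open problems in Banach spaces and measure theory}, arXiv:1607.07787.

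\bibitem{Ros} H.~P. Rosenthal, \emph{A characterization of Banach spaces containing $l^{1}$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 2411--2413.

\bibitem{Uhl} J.~J. Uhl, Jr., \emph{The range of a vector-valued measure}, Proc. Amer. Math. Soc. \textbf{23} (1969), 158--163.

\end{thebibliography}

\end{document}
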